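# A short proof of SBV-like regularity for strictly hyperbolic systems of conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Yu proved that, for a small BV solution of any strictly hyperbolic system of conservation laws, the measures $(\nabla\lambda_i\cdot r_i)(l_i\cdot u_x)$ have no Cantor part outside a countable set of times. We give a short proof whose only input is the existence of front tracking approximations with the usual interaction estimate. The proof rests on one almost monotone quantity: the largest amount of compressive waves that fits into $n$ intervals, minus a penalty for their length.

## 1. Introduction

Consider
$$u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0\in BV(\mathbb R;\mathbb R^N),\tag{1}$$
where $Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_N(u)$, with right and left eigenvectors satisfying $l_i\cdot r_j=\delta_{ij}$. We take $u(t)=u(t,\cdot)$ right-continuous and set
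$$\kappa_i=\nabla\lambda_i\cdot r_i,\qquad \Theta_i(t)=\kappa_i(u(t))\;l_i(u(t))\cdot D_xu(t).$$
The measure $\Theta_i(t)$ does not depend on the normalization of $r_i$.

We write $\theta^c$ for the Cantor (singular, non-atomic) part of a finite measure $\theta$ on $\mathbb R$. The map $\theta\mapsto\theta^c$ is linear, and $|\theta^c|\le|\theta|$.

**Theorem** (Bianchini–Yu [BY]). *Let $u$ be either the vanishing viscosity solution of (1) with $u_0$ of small total variation, or the entropy solution of (1) with $N=1$, $f\in C^2$ and any $u_0\in BV$. Then there is an at most countable set $S$ such that $\Theta_i(t)^c=0$ for all $t\in(0,\infty)\setminus S$ and all $i$.*

Nothing is assumed about the functions $\kappa_i$. For $N\ge2$ we work, as [BY] does, within the existence theory of [BB, AM], which is written for smooth fluxes. Our own argument uses only $f\in C^2$ and needs no further smallness. For $N=1$ the chain rule turns the conclusion into $f'(u(t))\in SBV_{\rm loc}$. If all fields are genuinely nonlinear, the conclusion is $u(t)\in SBV_{\rm loc}$.

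### Previous results

Ambrosio and De Lellis [AD] proved SBV regularity for uniformly convex scalar laws, and Robyr [R] extended it to a class of nonconvex scalar balance laws. Bianchini and Caravenna [BC] treated genuinely nonlinear systems, and Bianchini and Yu [BY] proved the theorem above. Ancona, Caravenna and Marson [ACM2] extended it to balance laws and deduced SBV regularity for non-degenerate fluxes.

To our knowledge, all existing proofs for general systems follow [BC, BY]. In addition to front tracking, they use:

1. a structure theorem showing that selected $(\epsilon^0,\epsilon^1)$-shock fronts converge, with their traces, to the shocks of $u$;
2. a jump balance measure, and wave balances in regions bounded by generalized characteristics;
3. two separate decay estimates, for positive waves and for the continuous part of the negative waves;
4. a reduction to the genuinely nonlinear case by auxiliary Cauchy problems on triangles.

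### What is new

The theorem is known. What is new is a proof that uses none of these four ingredients.

The idea is clearest for a decreasing solution of Burgers' equation. Put $m=-D_xu$ and
$$G(t)=\max_E\Big\{m(t)(E)-\frac{|E|}{t_2-t}\Big\},\qquad t<t_2,$$
where $E$ ranges over unions of $n$ compact intervals. An optimal interval carries enough mass to shrink at least as fast as the penalty grows, so $G$ is nondecreasing. For large $n$, $G(t_1)$ captures almost all the singular mass of $m(t_1)$. As $t\uparrow t_2$, $G$ captures only atoms. Hence
$$\text{Cantor mass}(t_1)\le\text{jump mass}(t_2)-\text{jump mass}(t_1),$$
and this inequality telescopes.

For systems we replace length by a weighted length. Expansive waves are handled by reversing time.

The principle that each Cantor part uses up a bounded monotone quantity comes from [AD, BC]. Our weight is of the type used in [BrC, BLY]. Optimizing a wave measure over sets of given length appears, in the form of rearrangements, in [BrY].

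## 2. The quoted input

We use the following standard facts. There are piecewise constant functions $u^\nu$, with values in a fixed compact convex set of states, and positive numbers $\varepsilon_\nu\to0$, such that $u^\nu(t)\to u(t)$ in $L^1_{\rm loc}$ for every $t$ and (F1)–(F4) hold. All constants are independent of $\nu$, and $[\,\cdot\,]$ denotes a jump from left to right.

**(F1)** The jumps of $u^\nu$ lie on finitely many segments or half-lines, called *fronts*, with speeds bounded by $L$. For $t>0$, fronts begin, end or meet only at finitely many *interaction points*. Each front either is non-physical or belongs to a family $k\in\{1,\dots,N\}$. At each time, the non-physical jumps have total strength at most $\varepsilon_\nu$.

**(F2)** A $k$-front with left state $u^-$ and speed $\sigma$ has a signed size $s$, and
$$[u^\nu]=s\,r_k(u^-)+O(s^2),\qquad \big|[f(u^\nu)]-\sigma[u^\nu]\big|\le C\varepsilon_\nu|s|.$$

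**(F3)** There is $g>0$ such that, for $k<k'$, the speed of any $k'$-front exceeds that of any $k$-front by at least $g$.

**(F4)** At an interaction point $P$, the outgoing fronts of any one family have sizes of the same sign. Let $e_k(P)$ be the sum of the outgoing sizes of family $k$ minus the sum of the incoming ones. Let $V^\nu(t)=\sum|s|$, summed over the physical fronts at time $t$. Then
$$V^\nu(0+)+\sum_P\sum_k|e_k(P)|\le C.$$

For systems, this is the existence theorem of Ancona and Marson [AM]; see also the summaries in [ACM1] and [BY2, §3]. In that scheme the two states of a $k$-front lie on a $k$-th wave curve, whose parametrization fixes $s$ and the normalization of $r_k$. The speed $\sigma$ is within $O(\varepsilon_\nu)$ of all wave speeds in the exact Riemann solution $w(x/t)$ joining these states. This gives the second part of (F2), since $[f(w)]-\sigma[w]=\int(\xi-\sigma)\,dw(\xi)$. The bound in (F4) is the estimate of $|e_k(P)|$ by the decrease of the interaction potential [AM, Lemmas 1 and 5].

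For $N=1$, use Dafermos' polygonal approximations [D], [Br, Ch. 6]. There $s=[u^\nu]$, the Rankine–Hugoniot condition is exact, $e_1(P)=0$, and there are no non-physical fronts.

From now on we use only $f\in C^2$, strict hyperbolicity and these facts.

## 3. Compactness and linearization

At an interaction point $P$, let $p_k^\pm\ge0$ be the total amounts of incoming positive and negative $k$-waves, and let $\hat p_k^\pm$ be the outgoing amounts. Put
$$d(P)=\sum_k\big(|\hat p_k^+-p_k^+|+|\hat p_k^--p_k^-|\big),\qquad \Gamma^\nu(t)=t+\sum_{P\text{ up to time }t}d(P).$$
By (F4), one of $\hat p_k^+,\hat p_k^-$ vanishes. Hence
$$\min(p_k^+,p_k^-)\le d(P),\qquad \min(\hat p_k^+,\hat p_k^-)\le d(P).\tag{2}$$
For the same reason $\hat p_k^\pm\le p_k^\pm+|e_k(P)|$. Using $|z|=2z^+-z$, we get
$$d(P)\le4\sum_k|e_k(P)|-\Delta V^\nu(P),$$
where $\Delta V^\nu(P)$ is the change of $V^\nu$ at $P$. Summing over $P$ gives $V^\nu(t)\le C$ and $\Gamma^\nu(t)\le t+C$.

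Define the wave measures
$$v_k^\nu(t)=\sum_{k\text{-fronts }\alpha}s_\alpha\delta_{x_\alpha(t)},\qquad \mu^\nu(t)=\sum_k|v_k^\nu(t)|,$$
counting outgoing fronts at interaction times. For $\phi\in C_c^1(\mathbb R)$, their positive and negative parts satisfy
$$\Big|\int\phi\,dv_k^{\nu,\pm}(t)-\int\phi\,dv_k^{\nu,\pm}(t')\Big|\le C\|\phi\|_{C^1}|\Gamma^\nu(t)-\Gamma^\nu(t')|.\tag{3}$$
Apply Helly's theorem and a diagonal argument over a countable dense set of functions $\phi$. After passing to a subsequence, $\Gamma^\nu(t)\to\Gamma(t)$ and the measures $v_k^{\nu,\pm}(t)$ converge weakly\*, for every $t>0$.

Denote the limits of $v_k^\nu(t)$, $|v_k^\nu(t)|$ and $\mu^\nu(t)$ by $v_k(t)$, $\mu_k(t)$ and $\mu(t)$. By (F1) and (F2), $|D_xu(t)|\le C\mu(t)$.

Let $S_0$ be the countable set consisting of the discontinuities of $\Gamma$ and the interaction times of all the $u^\nu$. Call a point $(t_0,x_0)$ with $t_0>0$ *regular* if $t_0\notin S_0$ and $\mu(t_0)(\{x_0\})=0$.

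Fix $i$ and put $\omega^\nu=\sum_{k\ne i}|v_k^\nu|$. For a measure $\theta$ and $a<b$, write
$$\theta\langle a,b\rangle=\tfrac12\theta([a,b))+\tfrac12\theta((a,b]).$$

**Lemma 1.** *There is a constant $C_0>0$ with the following property. Let $(t_0,x_0)$ be regular, let $\eta>0$, and put $\kappa=\kappa_i(u(t_0,x_0))$. Then there is a bounded open rectangle $T\times I\ni(t_0,x_0)$ such that, for all large $\nu$ and all $t\in T$:*

*(a) $\mu^\nu(t)(I)\le\eta$.*

*(b) $|\Theta_i(t)-\kappa v_i(t)|\le\eta\,\mu(t)$ as measures on $I$.*

*(c) If $t$ is not an interaction time of $u^\nu$, and $a<b$ are the positions of two $i$-fronts in $I$, then*
$$\big|\dot b-\dot a-\kappa\,v_i^\nu\langle a,b\rangle\big|\le\eta\,|v_i^\nu|\langle a,b\rangle+C_0\,\omega^\nu((a,b))+C_0\varepsilon_\nu.\tag{4}$$

*Proof.* Put $u^*=u(t_0,x_0)$ and let $0<\rho\le\eta/2$. Choose $0\le\phi\in C_c^1$, equal to $1$ on an open interval $I\ni x_0$, with $\int\phi\,d\mu(t_0)<\rho$. The functions $\Gamma^\nu$ are monotone and $\Gamma$ is continuous at $t_0$. So (3) gives an open interval $T\ni t_0$, with $|T|\le\rho|I|$, such that $\mu^\nu(t)(I)\le2\rho$ for all $t\in T$ and all large $\nu$. This proves (a).

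For large $\nu$, it follows that $u^\nu(t)$ oscillates by at most $C\rho$ on $I$. Moreover $\|u^\nu(t)-u^\nu(t_0)\|_{L^1}\le C|t-t_0|$, because speeds and total variations are bounded. Hence the mean of $u^\nu(t)$ over $I$ is within $C\rho$ of the mean of $u(t_0)$, which is within $C\rho$ of $u^*$. Thus
$$|u^\nu-u^*|\le C\rho\quad\text{and}\quad|u-u^*|\le C\rho\qquad\text{on }T\times I.$$

In the rest of this proof, $o(1)$ denotes quantities that tend to zero uniformly as $\rho\to0$. By (F2), a $k$-front in the rectangle has $[u^\nu]=s\,(r_k(u^*)+o(1))$. Multiplying by $l_i(u^*)$ and letting $\nu\to\infty$, we obtain
$$|l_i(u^*)\cdot D_xu(t)-v_i(t)|\le o(1)\,\mu(t)\quad\text{on }I.$$
Since $\kappa_il_i$ is continuous and $|D_xu(t)|\le C\mu(t)$, (b) follows for small $\rho$.

Now consider an $i$-front in the rectangle, with states $u^\pm$ and midpoint $\bar u$. Taylor's formula gives $[f(u^\nu)]=Df(\bar u)[u^\nu]+o(1)s^2$. Insert this in (F2), multiply by $l_i(\bar u)$, and divide by $l_i(\bar u)\cdot[u^\nu]=(1+o(1))s$. The result is
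$$\sigma=\lambda_i(\bar u)+o(1)s+O(\varepsilon_\nu)=\frac{\lambda_i(u^-)+\lambda_i(u^+)}2+o(1)s+O(\varepsilon_\nu).$$
Subtracting these formulas for the fronts at $a$ and $b$ gives
$$\dot b-\dot a=\big(D_x\lambda_i(u^\nu)\big)\langle a,b\rangle+o(1)\,|v_i^\nu|\langle a,b\rangle+O(\varepsilon_\nu).$$
An $i$-front contributes $(\kappa+o(1))s$ to $D_x\lambda_i(u^\nu)$. Any other physical front contributes $O(|s|)$, and the non-physical fronts contribute $O(\varepsilon_\nu)$ in total. This proves (c) for small $\rho$. ∎

## 4. Compressive waves concentrate

Put $\Lambda=2C_0/g$. Fix $0<\eta\le(\log2)/\Lambda$, a regular point, and the corresponding $\kappa,T,I$ from Lemma 1. Choose $\chi\in C_c^1(I)$ with $0\le\chi\le1$ and $\chi=1$ on an open interval $I'\ni x_0$. Constants in this section may depend on these choices. Define
$$q^\nu=-\kappa v_i^\nu-\eta|v_i^\nu|,\qquad m^\nu=\chi\,(q^\nu)^+-(q^\nu)^-.$$
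We call the atom of $m^\nu$ at an $i$-front its *mass*. We have $m^\nu\le q^\nu$, with equality on $I'$, and all fronts of positive mass lie in $I$. Explicitly,
$$m^\nu=c_+v_i^{\nu,+}+c_-v_i^{\nu,-},\qquad c_\pm=\chi\,(\mp\kappa-\eta)^+-(\mp\kappa-\eta)^-.$$
Each of $c_+,c_-$ is a bounded $C^1$ function that does not change sign. In particular, $m^\nu(t)$ has a weak\* limit $m(t)$, and
$$m(t)=-\kappa v_i(t)-\eta\mu_i(t)\quad\text{on }I'.\tag{5}$$

Let $\mathcal E_n$ be the family of unions of at most $n$ compact intervals. Single points count as intervals, and $\emptyset\in\mathcal E_n$.

**Lemma 2.** *Let $t_1<t_2$ belong to $T\setminus S_0$, and let $\nu$ be large. For every $E\in\mathcal E_n$ there is $E'\in\mathcal E_n$ with $E'\subset I$, $|E'|\le C\varepsilon_\nu$ and*
$$m^\nu(t_2)(E')\ge m^\nu(t_1)(E)-\frac{C|E|}{t_2-t_1}-C\big(\Gamma^\nu(t_2)-\Gamma^\nu(t_1)\big)-Cn\varepsilon_\nu\log\Big(1+\frac{t_2-t_1}{\varepsilon_\nu}\Big).$$
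*The constant $C$ is independent of $\nu,n,E,t_1,t_2$.*

*Proof.* We drop the index $\nu$. For $t\in[t_1,t_2]$, set
$$W(t,x)=\exp\Big(\Lambda\sum_{k>i}|v_k(t)|((-\infty,x))+\Lambda\sum_{k<i}|v_k(t)|((x,\infty))\Big),\qquad K(t)=\frac1{t_2+\varepsilon-t}.$$
Then $\dot K=K^2$ and $1\le W\le C$. By Lemma 1(a), the values of $W(t,\cdot)$ on $I$ differ by a factor of at most $2$. Define
$$G(t)=\max_{A\in\mathcal E_n}\Big\{m(t)(A)-K(t)\int_AW(t,x)\,dx\Big\}\ \ge0.$$

The expression in braces does not decrease if each component of $A$ is shrunk to the convex hull of the fronts of positive mass that it contains. So it suffices to consider finitely many *candidates*, namely unions of disjoint intervals with endpoints on $i$-fronts. We always choose an optimal candidate whose endpoints have positive mass. It lies in $I$, and since $G\ge0$ it satisfies
$$K(t)|A|\le m(t)(A)\le C.\tag{6}$$

*Step 1: between interaction times, $\dot G\ge-C-CnK\varepsilon$ almost everywhere.*

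Let the endpoints of each candidate move with their fronts. Then $G$ is the maximum of finitely many $C^1$ functions. So it is Lipschitz, and wherever $\dot G$ exists it equals the derivative for any optimal candidate.

Let $[a,b]$, with $a<b$, be a component of the optimal candidate at such a time, and put $\ell=\int_a^bW\,dx$. Replacing $[a,b]$ by $\{b\}$ or by $\{a\}$ cannot increase the value. Therefore $m([a,b))\ge K\ell$ and $m((a,b])\ge K\ell$, so $q\langle a,b\rangle\ge K\ell$. By (4),
$$\dot b-\dot a\le-K\ell+C_0\,\omega((a,b))+C_0\varepsilon.\tag{7}$$

In $(a,b)$, the weight $W$ jumps only at the physical fronts $x_\beta$ of the other families. Hence
$$\dot\ell=W(b)\dot b-W(a)\dot a-\sum_\beta[W]_\beta\,\dot x_\beta=W(b)(\dot b-\dot a)-\sum_\beta[W]_\beta\,(\dot x_\beta-\dot a).$$
The weight jumps up at faster fronts and down at slower ones, and $|[W]_\beta|\ge\frac12\Lambda|s_\beta|W(b)$. By (F3), the last sum is therefore at least $C_0W(b)\,\omega((a,b))$. Combining this with (7) gives
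$$\dot\ell\le W(b)(-K\ell+C_0\varepsilon)\le-K\ell+C\varepsilon,$$
and so
$$\frac d{dt}(K\ell)=K^2\ell+K\dot\ell\le CK\varepsilon.$$

There are at most $n$ components, and those that are single points carry no penalty. The total mass of the moving candidate changes only through $\chi$, at a rate of at most $C$. This proves Step 1.

*Step 2: at an interaction time $\tau$, $G(\tau+)\ge G(\tau-)-Cd$, where $d$ is the sum of $d(P)$ over the interaction points at time $\tau$.*

By (2), we can delete incoming $i$-fronts of total strength at most $d$ so that, at each interaction point, the remaining incoming $i$-fronts have sizes of one sign. Their masses then also have one sign. For $t<\tau$ close to $\tau$, let $\tilde m$ be the resulting measure and $\tilde G$ the corresponding maximum. Then $|\tilde G-G|\le Cd$.

Some moving candidate $A(t)$ is optimal for $\tilde G$, with endpoints of positive mass, along a sequence $t_j\uparrow\tau$. Let $A\in\mathcal E_n$ be its position at time $\tau$. As in (6), $K(\tau)|A|\le C$.

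Every front in $A(t_j)$ arrives in $A$. A remaining $i$-front outside $A(t_j)$ can arrive in $A$ only by meeting an endpoint, and then its mass is nonnegative. Writing $\tilde m(\tau-)$ and $m(\tau+)$ for the one-sided weak\* limits, we get
$$\lim_j\tilde m(t_j)(A(t_j))\le\tilde m(\tau-)(A)\le m(\tau+)(A)+Cd.$$
Also $|W(\tau+,\cdot)-W(\tau-,\cdot)|\le Cd$ almost everywhere. Since $K(\tau)|A|\le C$, it follows that
$$G(\tau-)\le m(\tau+)(A)-K(\tau)\int_AW(\tau+,x)\,dx+Cd.$$

For $t$ slightly larger than $\tau$, test $G(t)$ with the closed $L(t-\tau)$-neighbourhood of $A$. This set belongs to $\mathcal E_n$ and contains exactly the fronts coming from $A$. Letting $t\downarrow\tau$ shows that the right-hand side above is at most $G(\tau+)+Cd$.

*Step 3: conclusion.* Steps 1 and 2 give
$$G(t_2)\ge G(t_1)-C\big(\Gamma^\nu(t_2)-\Gamma^\nu(t_1)\big)-Cn\varepsilon\log\Big(1+\frac{t_2-t_1}\varepsilon\Big).$$
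Testing with $E$ gives $G(t_1)\ge m(t_1)(E)-C|E|/(t_2-t_1)$. Let $E'$ be optimal at time $t_2$. Then $m(t_2)(E')\ge G(t_2)$. Finally, $|E'|\le C\varepsilon$ by (6), because $K(t_2)=1/\varepsilon$. ∎

**Lemma 3.** *The limit measure satisfies $m(t)^c\le0$ for all but countably many $t\in T$.*

*Proof.* Call a sequence $(E_\nu)$ of subsets of $I$ *thin* if $|E_\nu|\to0$ and all the $E_\nu$ belong to one family $\mathcal E_n$. For $t\in T\setminus S_0$, put
$$J(t)=\sup_{(E_\nu)\text{ thin}}\ \limsup_{\nu\to\infty}\,m^\nu(t)(E_\nu),\qquad \gamma(t)=\big(m(t)^c\big)^+(\mathbb R).$$
Clearly $0\le J\le C$. We claim that, for $t_1<t_2$ in $T\setminus S_0$,
$$\gamma(t_1)\le J(t_2)-J(t_1)+C\big(\Gamma(t_2)-\Gamma(t_1)\big).\tag{8}$$

Let $(E_\nu)$ be thin and let $h>0$. Take a subsequence that realizes $\limsup m^\nu(t_1)(E_\nu)$ and along which the endpoints of $E_\nu$ converge. Since $|E_\nu|\to0$, there is a finite set $Z$ such that, along this subsequence, every neighbourhood of $Z$ eventually contains $E_\nu$.

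A Cantor part does not charge $Z$. By inner regularity, there is a compact Lebesgue null set, disjoint from $Z$, whose $m(t_1)$-measure exceeds $\gamma(t_1)-h$. Let $F$ be its closed $r$-neighbourhood, which is a finite union of compact intervals. For a suitable small $r>0$,
$$F\cap Z=\emptyset,\qquad|F|<h,\qquad m(t_1)(F)>\gamma(t_1)-h,\qquad\mu(t_1)(\partial F)=0.$$
Thus $m^\nu(t_1)(F)\to m(t_1)(F)$, and $F\cap E_\nu=\emptyset$ for large $\nu$ in the subsequence.

Apply Lemma 2 to $E_\nu\cup F$, whose number of components is bounded independently of $\nu$. The resulting sets $E'_\nu$ form a thin sequence if we put $E'_\nu=\emptyset$ for the remaining indices. The logarithmic error tends to zero, so
$$J(t_2)\ge\limsup_\nu m^\nu(t_1)(E_\nu)+\gamma(t_1)-h-\frac{Ch}{t_2-t_1}-C\big(\Gamma(t_2)-\Gamma(t_1)\big).$$
Letting $h\to0$ and taking the supremum over $(E_\nu)$ proves (8).

Now take any $t_1<\dots<t_{p+1}$ in $T\setminus S_0$ and add (8) over consecutive pairs. Since $J$ and $\Gamma$ are bounded, $\sum_{j=1}^p\gamma(t_j)\le C$, with $C$ independent of $p$ and of the chosen times. Hence $\gamma(t)>0$ for at most countably many $t$. ∎

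## 5. Proof of the theorem

By Lemma 3 and (5),
$$-\kappa\,v_i(t)^c\le\eta\,\mu_i(t)^c\le\eta\,\mu(t)\quad\text{on }I'\tag{9}$$
for all but countably many $t\in T$.

To obtain the opposite sign, reflect all fronts by $(t,x)\mapsto(-t,-x)$, keeping their families and sizes as labels. Section 4 used only the following:

- (F1), (F3) and (2);
- the bounds and convergence of $\Gamma^\nu$ and of the wave measures;
- Lemma 1(a) and (c).

The reflection preserves speeds and exchanges incoming with outgoing fronts. So it preserves $d(P)$ and (2), and $\Gamma(t)$ is replaced by $-\Gamma(-t)$. It reverses the order of the fronts, so $\dot b-\dot a$ changes sign and (4) holds with $-\kappa$ in place of $\kappa$. Thus Section 4 applies to the reflected fronts, and gives (9) with $-\kappa$ in place of $\kappa$.

Consequently $|\kappa\,v_i(t)^c|\le\eta\mu(t)$ on $I'$ outside a countable set of times. By Lemma 1(b),
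$$|\Theta_i(t)^c|\le2\eta\,\mu(t)\quad\text{on }I',\qquad\text{for all but countably many }t\in T.\tag{10}$$

For fixed $\eta$, every regular point lies in an open rectangle $T\times I'$ satisfying (10). By Lindelöf's theorem, countably many of these rectangles cover all regular points. Let $S_\eta$ be the union of $S_0$ and their exceptional sets of times.

For $t\notin S_\eta$, the inequality in (10) holds off the atoms of $\mu(t)$. These atoms form a countable set, which $\Theta_i(t)^c$ does not charge. Hence
$$|\Theta_i(t)^c|(\mathbb R)\le2\eta\,\mu(t)(\mathbb R)\qquad\text{for }t\notin S_\eta.$$
The finite measure $\mu(t)$ does not depend on $\eta$. Let $S$ be the union of the sets $S_\eta$ over a sequence $\eta\to0$ and over $i=1,\dots,N$. Then $S$ is at most countable, and $\Theta_i(t)^c=0$ for all $t\in(0,\infty)\setminus S$ and all $i$. ∎
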